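\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newenvironment{items}
{\begin{enumerate}[topsep=3pt, itemsep=3pt, parsep=0pt, label=(\roman*)]}
{\end{enumerate}}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{The stability of regular algebras is decided in degree two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{\protect\numberline{}Introduction}

In \cite{BN}, Behrend and Noohi extended Hilbert stability to
non-commutative graded algebras. In \cite{BH}, Behrend and Hwang worked
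out what this notion means for the quadratic regular algebra $A$ of a
non-linear elliptic triple $(X,\sigma,L)$. They showed that $A$ is
stable precisely when $\sigma$ preserves no line in $X$ and fixes no
singular point of $X$. We give a short proof of their theorem.

The proof in \cite{BH} passes through the twisted coordinate ring
$B=A/c_3A$. It locates the cubic element $c_3$ in a given filtration,
estimates weights in $B$ in five geometric cases, most of which have
subcases, and lifts these estimates to $A$. Hwang's thesis \cite{Hwang}
takes the same route, according to its abstract.

Instead of dividing by $c_3$, we divide by the linear form $z$ that lies
deepest in the filtration. An induction produces a basis of the line
module $A/zA$ of sufficiently large weight. It follows that the quantity
whose positivity is required for stability never decreases with the
degree. So it is enough to prove positivity in degree~2, where the
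algebra has dimension~6. We need neither $c_3$, nor cohomology of line
bundles, nor the classification of triples. See Section~\ref{sec:main}
for an outline.

The two filtrations which obstruct stability are those of \cite{BH}, and
several of the facts about $A_2$ in Section~\ref{sec:two} also occur
there. We prove all of them afresh. The induction rests on an idea of
Artin, Tate and Van den Bergh \cite[Section~6]{ATV2}: the kernel of a
surjection from a line module onto a point module is a shifted line
module. Checking Hilbert stability by exhibiting bases of suitable
weight is classical, see~\cite{Mum}. The only results we quote are the
basic structure theorems for regular algebras, recalled in
Section~\ref{sec:reg}.

The argument gives slightly more than was stated in \cite{BH}. The
criterion holds for $2$-stability, too. Moreover, every quadratic
regular algebra of dimension~3 satisfies the weak form of the stability
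inequality in every degree (Corollary~\ref{cor:ss}). Semi-stability of
these algebras is announced in the introduction of \cite{BN}, but is
left as a conjecture in \cite{BH}, which refers to \cite{Hwang} for this
topic. Having seen only the abstract of \cite{Hwang}, we claim no
priority for these two by-products.

The ground field is algebraically closed and, as in \cite{BH}, is
written $\cc$. Its characteristic plays no role in our arguments. Graded
algebras are connected and generated in degree~1, and $A_{-1}=0$.
Juxtaposition of subspaces of $A$ denotes the span of their products.

\section{Stability of regular algebras}

We first recall the definitions and the structure theory. Then we state
the theorem and reduce it to three propositions. The one concerning
non-stable algebras is proved at the end of this section, and the other
two in Section~\ref{sec:est}.

\subsection{Stability}

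We use the definitions of \cite{BN}, in the form given in \cite{BH}. A
test configuration for $A$ generated in degree~1 is determined by a
filtration
$$V=A_1=W^{(0)}\supset W^{(1)}\supset W^{(2)}\supset\ldots$$
which ends in $0$. It is \emph{trivial} if every $W^{(k)}$ is $V$ or
$0$. Each $A_n$ inherits the descending filtration
$$I_n^{(k)}=\sum_{k_1+\ldots+k_n=k}W^{(k_1)}\cdots W^{(k_n)}\,.$$
For $n\geq1$, the \emph{weight function} and the \emph{Futaki function}
are
$$w(n)=\sum_{k>0}\dim I_n^{(k)}\,,\qquad
F(n)=\frac{w(n)}{n\dim A_n}\,.$$

\begin{defn}
Let $q\geq2$. We call $A$ {\bf $q$-stable} if $F(q)>F(1)$ for all
non-trivial test configurations generated in degree~1, and
{\bf $q$-semi-stable} if $F(q)\geq F(1)$ for all of them. We call $A$
{\bf stable} if it is $q$-stable for all sufficiently large $q$.
\end{defn}

If $W^{(1)}=V$, replacing each $W^{(k)}$ by $W^{(k+1)}$ lowers every
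$F(n)$ by~1. We therefore always assume that $W^{(1)}\neq V$.

The \emph{order} $\ord f$ of a non-zero $f\in A_n$ is the largest $k$
with $f\in I_n^{(k)}$. We have $\ord fg\geq\ord f+\ord g$, whenever
$fg\neq0$. If $S\subset A_n$ is linearly independent, its \emph{total
order} satisfies
\begin{equation}\label{total}
\sum_{f\in S}\ord f=\sum_{k>0}\#\big(S\cap I_n^{(k)}\big)\leq w(n)\,,
\end{equation}
with equality if $S$ is a basis adapted to the filtration.

\subsection{Quadratic regular algebras of dimension 3}\label{sec:reg}

Let $\dim V=3$. We regard elements of $V$ as linear forms on the plane
$\pp(V)$, and elements of $V\otimes V$ as bilinear forms on
$\pp(V)\times\pp(V)$. Regularity of algebras is meant in the sense
of~\cite{AS}.

\begin{thm}[Artin, Tate, Van den Bergh]\label{atv}
Let $A=T(V)/\langle R\rangle$, with $R\subset V\otimes V$, be a quadratic
regular algebra of global dimension~3. Then
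\begin{items}
\item $\dim A_n=\binom{n+2}{2}$, and in particular $\dim R=3$,
\item $A$ is a domain,
\item the zero scheme $\Gamma\subset\pp(V)\times\pp(V)$ of $R$ is the
graph of an automorphism of a subscheme of $\pp(V)$, which is either a
cubic divisor or the whole plane.
\end{items}
\end{thm}

For (i), see \cite[(1.15)]{AS}. For (ii), see \cite[Theorem~8.1]{ATV1}
and \cite[Theorem~3.9]{ATV2}. For (iii), see
\cite[Theorem~1 and Section~4]{ATV1}.

An {\bf elliptic triple} $(X,\sigma,L)$ consists of a cubic divisor
$X\subset\pp(V)$, an automorphism $\sigma$ of $X$, and the bundle
$L=\mathcal O_X(1)$, so that $V=H^0(X,L)$. As in \cite{BH}, we assume
that the triple is {\bf regular} and {\bf not linear}:
$$(\sigma^2)^\ast L\otimes L\cong\sigma^\ast L\otimes\sigma^\ast L\,,
\qquad \sigma^\ast L\not\cong L\,.$$
Its algebra is $A=T(V)/\langle R\rangle$, where $R$ is the kernel of
$$V\otimes V\longrightarrow H^0(X,L\otimes\sigma^\ast L)\,,\qquad
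u\otimes v\longmapsto u\cdot\sigma^\ast v\,.$$
Thus $A_2\subset H^0(X,L\otimes\sigma^\ast L)$. By
\cite[Theorem~6.8]{ATV1}, this algebra is regular of global dimension~3.

The scheme $\Gamma$ contains the graph of $\sigma$, by the definition of
$R$. It is not the graph of an automorphism of the plane, because
$\sigma^\ast L\not\cong L$. So by Theorem~\ref{atv}(iii),
\emph{$\Gamma$ is equal to the graph of $\sigma$, as a scheme.}

\subsection{The main theorem}\label{sec:main}

\begin{thm}[Behrend, Hwang]\label{main}
For the algebra $A$ of a regular, non-linear elliptic triple
$(X,\sigma,L)$, these four conditions are equivalent:
\begin{items}
\item $A$ is stable,
\item $A$ is $q$-stable for all $q\geq3$,
\item $A$ is $3$-stable,
\item there is no line $Y\subset X$ with $\sigma(Y)=Y$, and no singular
point $P\in X$ with $\sigma(P)=P$.
\end{items}
\end{thm}

We will see that they are also equivalent to $q$-stability for any
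single $q\geq2$.

\subsubsection{Method of proof}

Given a non-trivial filtration of $V$, choose an adapted basis $x,y,z$,
with
$$\ord x=0\,,\qquad \ord y=\ell\,,\qquad \ord z=\ell+m\,.$$
Here $\ell,m\geq0$ are not both zero. Put $W=\cc y+\cc z$ and $U=\cc z$,
and let $P$ and $Y$ be the point and the line in $\pp(V)$ which they cut
out. Define the \emph{excess}
$$e(n)=w(n)-(2\ell+m)\binom{n+2}{3}\,.$$
Since $w(1)=2\ell+m$ and $n\dim A_n=3\binom{n+2}{3}$, we have
\begin{equation}\label{excess}
e(n)=n\dim A_n\cdot\big(F(n)-F(1)\big)\,.
\end{equation}

\begin{prop}\label{fail}
If (iv) fails, there is a non-trivial filtration with $e(n)\leq0$ for
all $n\geq1$.
\end{prop}

\begin{prop}[Monotonicity]\label{mono}
For every non-trivial filtration,
$$0=e(1)\leq e(2)\leq e(3)\leq\ldots$$
\end{prop}

\begin{prop}\label{strict}
If (iv) holds, then $e(2)>0$ for every non-trivial filtration.
\end{prop}

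These imply Theorem~\ref{main}, by (\ref{excess}). If (iv) holds,
Propositions \ref{mono} and~\ref{strict} show that $A$ is $q$-stable for
every $q\geq2$. If (iv) fails, Proposition~\ref{fail} shows that $A$ is
$q$-stable for no $q\geq2$.

\subsection{Points and lines}\label{sec:two}

For $Q\in\pp(V)$, let $W_Q\subset V$ be the 2-dimensional space of forms
vanishing at~$Q$.

\begin{lem}\label{point}
If $Q\notin X$, then $W_QV=A_2$. If $Q\in X$, then
$$\dim W_QV=5\,,\qquad VW_{\sigma Q}\subset W_QV\,,$$
and $W_QA_{n-1}$ has codimension at most~1 in $A_n$, for all $n\geq0$.
\end{lem}

\begin{proof}
Let $\pi\in V^\ast$ represent $Q$. The non-zero functionals on
$V\otimes V$ which annihilate $W_Q\otimes V$ are the $\pi\otimes\xi$
with $0\neq\xi\in V^\ast$. Such a functional annihilates $R$ if and only
if $(Q,[\xi])\in\Gamma$, that is, $Q\in X$ and $[\xi]=\sigma Q$. It then
annihilates $V\otimes W_{\sigma Q}$ as well. This proves the claims
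about $A_2$.

The last claim is clear for $n\leq1$. For $n\geq2$, the inclusion
$VW_{\sigma Q}\subset W_QV$ shows that multiplication induces a
surjection
$$(V/W_Q)\otimes(A_{n-1}/W_{\sigma Q}A_{n-2})\longrightarrow
A_n/W_QA_{n-1}\,,$$
and we conclude by induction, for all $Q\in X$ at once.
\end{proof}

\begin{lem}\label{fixed}
Let $W=W_P$. Then $WV+VW\neq A_2$ if and only if $P$ lies on $X$ and is
fixed by $\sigma$. In this case, $\dim WW=4$ if $X$ is smooth at $P$,
and $\dim WW=3$ if $X$ is singular at $P$.
\end{lem}

\begin{proof}
The subspace $W\otimes V+V\otimes W$ is the hyperplane of forms
vanishing at $(P,P)$. It contains $R$ if and only if $(P,P)\in\Gamma$,
which is the first claim.

Assume this is the case, and let $s=\dim\big(R\cap(W\otimes W)\big)$, so
that $\dim WW=4-s$. Choose $x\in V\setminus W$, and use the affine chart
$x\neq0$ on both factors of $\pp(V)\times\pp(V)$. The linear part at
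$(P,P)$ of an equation $r\in R$ is its class modulo $W\otimes W$. So
these linear parts span a space of dimension $3-s$, and the tangent
space of $\Gamma\cong X$ has dimension $4-(3-s)=1+s$. Hence $s=0$ at a
smooth point, and $s=1$ at a singular point.
\end{proof}

\begin{lem}\label{line}
Let $Y$ be the line cut out by $U=\cc z$. Then $UV=VU$ if and only if
$Y\subset X$ and $\sigma(Y)=Y$.
\end{lem}

\begin{proof}
Let $D$ be the scheme $Y\cap X$. As spaces of sections of
$L\otimes\sigma^\ast L$, the spaces $UV$ and $VU$ have zero schemes $D$
and $\sigma^{-1}D$, respectively. So $UV=VU$ implies $\sigma^{-1}D=D$.
If $Y\not\subset X$, then $D$ is a Cartier divisor with
$\mathcal O_X(D)\cong L$, contradicting $\sigma^\ast L\not\cong L$.
Hence $D=Y$, as required.

Conversely, suppose that $\sigma$ restricts to an automorphism of
$Y\subset X$. Then $V$ and $\sigma^\ast V$ both restrict onto
$H^0(Y,\mathcal O(1))$, so $A_2$ restricts onto $H^0(Y,\mathcal O(2))$.
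The kernel has dimension~3. It contains $UV$ and $VU$, each of which has
dimension~3, as $A$ is a domain.
\end{proof}

\subsubsection{Proof of Proposition~\ref{fail}}

\paragraph{Invariant line.}
Suppose that $Y\subset X$ is a line with $\sigma(Y)=Y$, cut out by
$U=\cc z$. Use the filtration $V\supset U\supset0$, for which $\ell=0$
and $m=1$. By Lemma~\ref{line}, we have $I_n^{(k)}=z^kA_{n-k}$ for
$k\leq n$. Hence
$$w(n)=\sum_{k=1}^n\dim A_{n-k}=\binom{n+2}{3}\,,$$
and $e(n)=0$.

\paragraph{Fixed singular point.}
Suppose that $P$ is a singular point of $X$ fixed by $\sigma$, and let
$W=W_P=\cc y+\cc z$. Use the filtration $V\supset W\supset0$, for which
$\ell=1$ and $m=0$.

Let $d_k=\dim W^k$. By Lemma~\ref{fixed}, there is a relation
$yz'=zy'\neq0$ with $y',z'\in W$. For $k\geq2$, the two summands of
$W^k=yW^{k-1}+zW^{k-1}$ both contain $yz'W^{k-2}$, so
$d_k\leq2d_{k-1}-d_{k-2}$. As $d_0=1$ and $d_1=2$, this gives
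$d_k\leq k+1$.

By Lemma~\ref{point}, we have $VW\subset WV$, so
$I_n^{(k)}=W^kA_{n-k}$ for $k\leq n$. By the same lemma,
$A_{n-k}=\cc b+WA_{n-k-1}$ for some $b$, so
$I_n^{(k)}=W^kb+I_n^{(k+1)}$. Therefore
$$w(n)=\sum_{k=1}^nk\,\dim\big(I_n^{(k)}/I_n^{(k+1)}\big)
\leq\sum_{k=1}^nk(k+1)=2\binom{n+2}{3}\,,$$
and $e(n)\leq0$. \qed

\section{Estimates}\label{sec:est}

It remains to prove Propositions \ref{mono} and~\ref{strict}. Both
follow from (\ref{total}), once we have found linearly independent sets
of large total order.

\subsection{A basis for a line module}

In the next lemma the linear form $u$ is not required to lie in $W$.
This freedom is what makes the induction work.

\begin{lem}\label{basis}
Let $P\in X$ and $W=W_P$. For every non-zero $u\in V$ and every
$n\geq0$, there are elements
$$b_j\in W^jA_{n-j}\,,\qquad j=0,\ldots,n\,,$$
which span $A_n$ modulo $uA_{n-1}$.
\end{lem}

\begin{proof}
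For $n=0$, take $b_0=1$. Let $n\geq1$, and assume the claim in degree
$n-1$, for all $u$.

There are a point $Q\in X$ and an element $v\in W$ such that
$W_Q=\cc u+\cc v$. Indeed, if $u\in W$, take $Q=P$. If $u\notin W$, take
for $Q$ any point where the line $u=0$ meets $X$, and for $v$ any
non-zero element of $W_Q\cap W$.

By Lemma~\ref{point}, there is a $b_0\in A_n$ such that
\begin{equation}\label{split}
A_n=\cc b_0+uA_{n-1}+vA_{n-1}\,.
\end{equation}
By the same lemma, $uV+vV$ has dimension~5, so there is a relation
$$vu'=uv'\neq0\,,\qquad u',v'\in V\,.$$
Apply the induction hypothesis to $u'$. We get elements
$b'_j\in W^jA_{n-1-j}$, for $j=0,\ldots,n-1$, which span $A_{n-1}$
modulo $u'A_{n-2}$. Since $vu'A_{n-2}\subset uA_{n-1}$, the elements
$$b_{j+1}=vb'_j\in W^{j+1}A_{n-1-j}$$
span $vA_{n-1}$ modulo $uA_{n-1}$. Now use (\ref{split}).
\end{proof}

\subsection{Monotonicity}

We return to the notation $x,y,z,\ell,m,W,U,P,Y$ of
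Section~\ref{sec:main}.

\begin{proof}[Proof of Proposition~\ref{mono}]
Let $n\geq2$. As $A$ is a domain, $zA_{n-1}$ has dimension
$\binom{n+1}{2}$ and codimension $n+1$ in $A_n$. We claim that it has a
complement with a basis $b_0,\ldots,b_n$ of total order at least
$\ell\binom{n+1}{2}$.

If $P\in X$, apply Lemma~\ref{basis} with $u=z$. The $n+1$ elements it
provides form a basis modulo $zA_{n-1}$, and $\ord b_j\geq j\ell$.

If $P\notin X$, then $A_2=WV$ by Lemma~\ref{point}, and so
$A_n=W^{n-1}V$. Every non-zero element of $A_n$ has order at least
$(n-1)\ell\geq\frac{n}{2}\ell$, so any basis of any complement will do.

Now take a basis of $A_{n-1}$ of total order $w(n-1)$, multiply it on
the left by $z$, and adjoin $b_0,\ldots,b_n$. The result is a basis of
$A_n$, so (\ref{total}) gives
$$w(n)\geq w(n-1)+(\ell+m)\binom{n+1}{2}+\ell\binom{n+1}{2}\,.$$
Since $\binom{n+1}{2}=\binom{n+2}{3}-\binom{n+1}{3}$, this says that
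$e(n)\geq e(n-1)$.
\end{proof}

\begin{cor}\label{cor:ss}
Every quadratic regular algebra of global dimension~3 is
$q$-semi-stable, for every $q\geq2$.
\end{cor}

\begin{proof}
Let $\Gamma$ be the graph of $\sigma:X\to X$, as in
Theorem~\ref{atv}(iii). The proofs of Lemma~\ref{point},
Lemma~\ref{basis} and Proposition~\ref{mono} use only Theorem~\ref{atv},
and apply without change if $X$ is the whole plane. Conclude by
(\ref{excess}).
\end{proof}

\subsection{Degree two}

Finally, we prove Proposition~\ref{strict}. Assume Condition~(iv). By
(\ref{total}), it suffices to find a linearly independent subset of
$A_2$ of total order greater than $8\ell+4m$. Note that $zx,zy,z^2$ is a
basis of $zV$, of total order at least
$$(\ell+m)+(2\ell+m)+(2\ell+2m)=5\ell+4m\,.$$

\paragraph{Case: $\ell=0$.}
Then $m>0$. By (iv) and Lemma~\ref{line}, the 3-dimensional spaces $Vz$
and $zV$ are distinct. To $zx,zy,z^2$, adjoin an element of
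$Vz\setminus zV$. The total order is at least $5m>4m$.

\paragraph{Case: $\ell>0$, and $P$ is not a fixed point of $\sigma$.}
This includes the case $P\notin X$. By Lemma~\ref{fixed}, we have
$A_2=WV+VW$, so every non-zero element of $A_2$ has order at least
$\ell$. Moreover, $yW\not\subset zV$, because otherwise
$WV=zV+\cc yx$ would have dimension at most~4, contrary to
Lemma~\ref{point}. To $zx,zy,z^2$, adjoin an element of
$yW\setminus zV$, which has order at least $2\ell$, and complete to a
basis by two more elements. The total order is at least $9\ell+4m$.

\paragraph{Case: $\ell>0$, and $P$ is a fixed point of $\sigma$.}
By (iv), the point $P$ is smooth. By Lemma~\ref{fixed}, the elements
$y^2,yz,zy,z^2$ are linearly independent, and their total order is at
least $8\ell+4m$. As $\dim WV=5$, we may adjoin an element of
$WV\setminus WW$. The total order is then at least $9\ell+4m$.

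\medskip
This proves Proposition~\ref{strict}, and with it Theorem~\ref{main}.
\qed

\end{document}
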